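# A single-shot quantum collisional classifier with optimal relaxation time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a $d$-level probe that collides with the qubits of several information reservoirs and displays, in its steady state, the sign of a weighted sum $x$ of their Bloch components. In the qubit classifier of Korkmaz and Türkpençe, one readout errs with probability $(1-|x|)/2$. A probe with classical rate dynamics needs of order $L/\gamma$ levels to reach error $\varepsilon=e^{-L}$ for all $|x|\ge\gamma=e^{-G}$. We construct an autonomous coherent probe that reaches this error with $O(\sqrt{LG}+L\ln(2+\min\{L,G\}))$ levels and relaxes in $O(L/\gamma^2)$ collisions. We prove that this relaxation time is optimal, and that any probe this fast needs $\Omega(\sqrt{LG}+L)$ levels. At fixed error, the optimal size is therefore $\Theta(\sqrt{\ln(1/\gamma)})$. Finally, for the two inputs $x=\pm\gamma$ we determine the full trade-off between size, relaxation time $T$ and error: $\ln(1/\varepsilon)=\Theta(d\ln(1+T\gamma^2/d))$.

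## I. INTRODUCTION

Engineered dissipation can carry out quantum computation [1], and it is an attractive way to classify quantum data [2]. A dissipative classifier needs no gate sequence and no initialization, because its answer is a property of the steady state.

Korkmaz and Türkpençe [3] proposed such a classifier within a collision model [4]. A probe qubit meets the units of several information reservoirs, and the steady magnetization reported there is a weighted average $x$ of the reservoir magnetizations. The label is the sign of $x$. Near the decision boundary, however, a measurement of the probe is almost a fair coin toss, so the label has to be extracted from many runs by an external counter.

Later work made the response nonlinear. A spin-$J$ probe gives a tanh-like activation [5], and thermal machines compute linearly separable functions of input temperatures [6]. A single qubit can approximate continuous functions of a quantum input if it is driven through a programmed sequence of interactions [7]. Our question is different: how large and how slow must an *autonomous* probe be if one measurement is to give the correct label?

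The closest answers come from finite-memory statistics. Hellman and Cover [8] solved the classical problem for two hypotheses. Aaronson and Drucker [9] showed that their bound fails for quantum memories. A qubit with two additional halting states distinguishes two known coins, whose biases differ by $\gamma$, with a constant advantage in $O(\gamma^{-2})$ tosses. That automaton is tuned to the two biases, whereas a classifier has to work for every input beyond the margin. Kindler and O'Donnell [10] showed that a margin is unavoidable, since the limiting response of a finite quantum automaton is continuous in the bias.

In this study, we construct a probe that classifies every input beyond the margin in a single shot. It relaxes in the optimal number of collisions, and its dependence on the margin is $\sqrt{\ln(1/\gamma)}$ in place of the classical $1/\gamma$. We also prove a replacement for the Hellman–Cover bound that holds for all quantum probes once the relaxation time is counted. To our knowledge, neither result has been obtained before.

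Section II defines the task. Section III presents the probe and its classification rule. Section IV gives the lower bounds and the tight trade-off, and Sec. V concludes. The longer derivations are in the appendices.

## II. PRELIMINARIES

### A. Classical model

Reservoir $i=1,\dots,N$ supplies qubits in the pure or mixed state $\varrho_i=(1+\mathbf r_i\cdot\boldsymbol\sigma)/2$. A perceptron with weights $\mathbf w_i\in\mathbb R^3\setminus\{0\}$ returns the sign of

$$x=\sum_{i=1}^N\mathbf w_i\cdot\mathbf r_i,\qquad \sum_i|\mathbf w_i|=1. \tag{1}$$

The $\theta$ rule of Ref. [3] is the case $\mathbf w_i\propto J_i^2\hat z$, where $J_i$ are the couplings. Its $\phi$ rule involves the sign of a second such sum, with $\mathbf w_i\propto J_i\hat x$. A threshold can be added through a reservoir of known state. Our lower bounds refer to the case in which all $\mathbf r_i$ are free.

We fix a margin $0<\gamma\le1/2$ and an error $0<\varepsilon\le1/16$, and write

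$$L=\ln(1/\varepsilon),\qquad G=\ln(1/\gamma).$$

All implied constants are absolute. In particular, they do not depend on $N$ or on the weights.

The classical benchmark is the following theorem [8]. Suppose that a time-invariant probabilistic automaton with $d$ states reads independent signs of mean $\pm\gamma$, and has stationary error at most $\varepsilon$ in both cases. Then

$$\frac{1-\varepsilon}{\varepsilon}\le\Big(\frac{1+\gamma}{1-\gamma}\Big)^{d-1}, \tag{2}$$

so that $d=\Omega(L/\gamma)$. This applies to any probe whose populations obey a classical rate equation, including the weakly coupled probes of Refs. [3,5] with diagonal reservoir units. The qubit of Ref. [3] saturates Eq. (2) at $d=2$.

### B. Quantum dissipative dynamics

We consider the general micromaser-type master equation

$$\dot\varrho=\mathcal L[\varrho]=\mathcal L_0[\varrho]+\sum_iP_i\big(\mathcal C_i[\varrho\otimes\varrho_i]-\varrho\big),\qquad\sum_iP_i=1. \tag{3}$$

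Here $\mathcal L_0$ is an input-independent Lindblad generator on the $d$-level probe. The $\mathcal C_i$ are arbitrary channels from the probe and one unit to the probe. Collisions arrive at unit total rate, so time counts the mean number of qubits consumed. The label is read by a fixed measurement $\{\Pi,1-\Pi\}$, where $\Pi$ stands for a positive label.

We say that the probe has *relaxation time* $T$ and *error* $\varepsilon$ on a set of inputs if two conditions hold for each of them:

1. $\frac12\|e^{T\mathcal L}[\varrho-\varrho']\|_1\le\frac14$ for all states $\varrho,\varrho'$.
2. One readout of the steady state gives the sign of $x$ with probability at least $1-\varepsilon$.

The first condition makes the steady state unique. It also brings any initial state within trace distance $4^{-j}$ of the steady state by time $jT$.

The lower bounds hold for every equation of the form (3). The construction uses only the two-body collision unitaries

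$$\mathcal U_i=\exp(-\mathrm iV\otimes\mathbf n_i\cdot\boldsymbol\sigma),\qquad \mathbf n_i=\mathbf w_i/|\mathbf w_i|,\qquad P_i=|\mathbf w_i|, \tag{4}$$

where $V$ is a Hermitian operator on the probe. Tracing out the unit in the eigenbasis of $\mathbf n_i\cdot\boldsymbol\sigma$ shows that each collision acts exactly as a kick $e^{-\mathrm i\xi V}$. The signs $\xi=\pm1$ are independent and have mean $x$. No expansion in the collision time is needed.

## III. MODEL AND SYSTEM DYNAMICS

**Result 1.** *For every $\gamma$ and $\varepsilon$ there is a probe, with collisions of the form (4), that has error $\varepsilon$ on all inputs with $|x|\ge\gamma$ and satisfies*

$$T=O\Big(\frac L{\gamma^2}\Big),\qquad d=O\Big(\sqrt{LG}+L\ln\big(2+\min\{L,G\}\big)\Big). \tag{5}$$

*The operators $\mathcal L_0$, $V$ and $\Pi$ do not depend on the weights or on $N$.*

As in Ref. [9], weak kicks add up to a coherent effect proportional to $x$. We use this effect to shift the energy of one level by a rational function of $x$. The level then emits into a filter whose transmission is a rational function of frequency. The degrees of the two functions multiply, while the numbers of levels only add. This is the origin of the square root in Eq. (5). Geometrically spaced poles and composite approximants of the sign function are known tools of rational approximation [11,12].

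### A. The elementary trial

Fix a scale $0<x_0\le1$, an accuracy $0<\lambda\le2^{-8}$, and integers $h\ge1$ and $B\ge0$. Define

$$s=\lambda^{14}x_0,\quad \eta=\arcsin s,\quad \Omega=s^2,\quad \kappa=\lambda^4\Omega=\lambda^{32}x_0^2,\quad x_b=4^{hb}x_0. \tag{6}$$

The *emitter* consists of an entry level $|0\rangle$ and pairs $|b,\pm\rangle$, with $b=0,\dots,B$. Let $Z_b$ and $X_b$ be the Pauli operators of pair $b$, equal to zero on all other levels. We set

$$V=\eta\sum_bZ_b,\qquad H_0=\sum_b\Big[sx_bX_b+g_b\big(|b,-\rangle\langle0|+\text{H.c.}\big)\Big],\qquad g_b=\lambda^7s\sqrt{x_0x_b}. \tag{7}$$

The *filter* is a cascade [13] of $M$ further levels with rates $a_1,\dots,a_M>0$. We specify the dynamics through the unnormalized state vector $\Psi$ between collisions and quantum jumps. Its emitter part $\Psi_S$ and its filter amplitudes $c_m$ obey

$$\dot\Psi_S=-(\mathrm iH_0+\kappa/2)\Psi_S,\qquad \dot c_m=-a_mc_m+\sqrt{a_m}\,u_{m-1}, \tag{8}$$

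where

$$u_0=\sqrt\kappa\,\langle0|\Psi\rangle,\quad u_m=\frac{u_{m-1}-(1+\mathrm i)\sqrt{a_m}\,c_m}{\sqrt2},\quad v_m=\frac{u_{m-1}-(1-\mathrm i)\sqrt{a_m}\,c_m}{\sqrt2}.$$

Direct substitution gives $\frac d{dt}|c_m|^2=|u_{m-1}|^2-|u_m|^2-|v_m|^2$. Hence

$$-\frac d{dt}\|\Psi\|^2=|u_M|^2+\sum_m|v_m|^2+\kappa\sum_{b,\pm}|\langle b,\pm|\Psi\rangle|^2. \tag{9}$$

Equation (8), written as $\dot\Psi=A\Psi$, is therefore the no-jump part of a Lindblad equation. The Hamiltonian is $\mathrm i(A-A^\dagger)/2$. Each term $|\langle l|\Psi\rangle|^2$ of Eq. (9) supplies a jump operator $|t\rangle\langle l|$, whose target level $|t\rangle$ we may choose freely. A jump can also be split among several targets with prescribed probabilities.

A *trial* starts in $|0\rangle$ and ends at the first jump. Let $p(x)$ be the probability that it ends through the output $u_M$, an event that we call transmission. Define

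$$R(x)=\sum_{b=0}^B\frac{x_bx}{x^2+x_b^2},\qquad F(\omega)=\prod_{m=1}^M\frac{\omega+a_m}{\sqrt2\,(\omega+\mathrm ia_m)}. \tag{10}$$

Each term of $|R|$ equals $y/(1+y^2)$, where $y\le1$ is the smaller of $|x|/x_b$ and $x_b/|x|$. Summing on both sides of $|x|$ gives $|R|\le2(\frac12+\frac14+\frac1{16}+\cdots)<2$.

We show in Appendix A that, whenever $\sum_m\Omega/a_m\le1/\lambda$, every $x\in[-1,1]$ satisfies

$$\Big|\sqrt{p(x)}-\big|F(\Omega R(x))\big|\Big|\le\frac\lambda2,\qquad \mathbb E[\text{duration of a trial}]\le\frac2\kappa. \tag{11}$$

These bounds include the fluctuations of the kicks.

### B. A single band of inputs

Choose an integer $n\ge4$. Let the filter contain each of the rates $\Omega,\Omega/2,\dots,\Omega/2^h$ exactly $n$ times, and set

$$M=n(h+1),\qquad\lambda=2^{-M}.$$

The condition for Eq. (11) holds because $\sum_m\Omega/a_m\le n2^{h+1}\le2^{n+h}\le2^M$. A factor of $F$ with rate $a$ has squared modulus

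$$\frac12+\frac{a\omega}{\omega^2+a^2}.$$

For $x\ge0$ we have $R\ge0$, and so $|F|^2\ge2^{-M}$.

Now let $x$ lie in the *band* $[-4^{hB}x_0,-x_0]$. Some $x_b$ is within a factor $2^h$ of $|x|$, so $-2\le R\le-2^{-h-1}$. One of the filter rates is then within a factor $2$ of $|\Omega R|$. Its $n$ factors have squared modulus at most $1/10$, and all other factors have squared modulus at most $1/2$. Thus $|F|^2\le2^{-M}4^{-n}$.

Since $n\le M/2$, Eq. (11) yields

$$p\ge2^{-M-1}\ \ \text{for }x\ge0,\qquad p\le\tfrac94\,2^{-M-2n}\ \ \text{in the band}. \tag{12}$$

We turn the trial into a *gate*. On transmission, the gate *passes*. On any other jump, it *fails* with probability $\varphi=2^{-M-n}$ and otherwise returns to $|0\rangle$. The pass probability is $p/[p+(1-p)\varphi]$. The gate therefore fails with probability at most $\varphi/p$ and passes with probability at most $p/\varphi$. By Eq. (12),

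$$\Pr[\text{fail}]\le2^{2-n}\ \ \text{for }x\ge0,\qquad\Pr[\text{pass}]\le2^{2-n}\ \ \text{in the band}. \tag{13}$$

The gate has $2B+M+3$ levels. It makes at most $1/\varphi\le\lambda^{-3/2}$ trials on average, so for every $x$ its mean duration is at most

$$2^{34M}x_0^{-2}. \tag{14}$$

To reduce the error further, we use a random walk, as in Ref. [8]. A *ladder* consists of $\ell$ copies of a gate and is entered at the first copy. Passing leads to the next copy and failing to the previous one. The ladder is left at the top by passing the last copy, and at the bottom by failing the first.

The copies occupy orthogonal levels, $V$ and the Hamiltonian are direct sums, and every jump prepares a definite level. Successive runs of the gates are therefore independent, and the gambler's-ruin formulas [14] apply. For $q\le1/4$ they give the following.

- If the gate fails with probability at most $q$, the bottom exit has probability at most $2q$. The mean number of runs is at most $\ell/(1-2q)\le2\ell$.
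- If the gate passes with probability at most $q$, the top exit has probability at most $(2q)^\ell$.

### C. All bands and the classification rule

A gate at a larger scale $x_0$ is faster, so by Eq. (14) it can afford a longer filter. This suggests bands of growing logarithmic width.

Let $K=\lceil\log_2(6/\varepsilon)\rceil$, and let $I\ge0$ be the least integer with $\gamma\,4^{2^{I+1}-1}\ge1$. For $k=0,\dots,I$, we build a ladder with the parameters

$$x_0^{(k)}=\gamma\,4^{2^k-1},\qquad n_k=9+\min\{\lfloor2^{k-10}\rfloor,\,K+I-k\},$$

$$h_k=\Big\lceil\sqrt{2^k/n_k}\Big\rceil,\qquad B_k=\lceil2^k/h_k\rceil,\qquad\ell_k=\Big\lceil\frac K{n_k-3}\Big\rceil. \tag{15}$$

All $x_0^{(k)}$ are below one. Since $h_kB_k\ge2^k$, the bands cover $[-1,-\gamma]$.

We connect the ladders in series to form a *test*. The top of each ladder leads to the next ladder, and the top of the last one leads to a level called *fired*. Every bottom exit leads to a level called *halted*.

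An input $x\le-\gamma$ lies in some band $k$, and the corresponding ladder is entered at most once. The test therefore fires with probability at most

$$2^{(3-n_k)\ell_k}\le2^{-K}.$$

For $x\ge\gamma$, Appendix B shows that the test fires by a time $T_0=O(L/\gamma^2)$ with probability at least $1/2$. It also shows that the number of levels obeys Eq. (5).

The full probe is the direct sum of two sectors. Sector $-$ contains the test. Sector $+$ contains a copy with $V$ replaced by $-V$, which reverses the sign of $x$. We add to $\mathcal L_0$ a reset at rate $1/T_0$. The reset measures the sector and whether its test has fired. It then prepares the first entry level of the other sector if the test has fired, and that of the same sector if not. With $\Pi$ the projector on sector $+$, the decision is

$$D:\ \begin{cases}\text{class}_1\ (x>0),&\text{the probe is found in sector }+,\\ \text{class}_2\ (x<0),&\text{otherwise.}\end{cases} \tag{16}$$

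Appendix C shows that this probe has relaxation time $168\,T_0$ and error at most $6\cdot2^{-K}\le\varepsilon$. This proves Result 1.

## IV. LIMITS OF DISSIPATIVE CLASSIFICATION

For the lower bounds we use the inputs $\mathbf r_i=x\,\mathbf n_i$. Each unit is then a mixture of two fixed orthogonal states, and Eq. (3) becomes

$$\mathcal L_x=\mathcal L_0+\sum_{\xi=\pm1}\frac{1+\xi x}2\,\Phi_\xi-\mathrm{id}, \tag{17}$$

with channels $\Phi_\pm$ that do not depend on $x$.

### A. Two inputs

**Result 2.** *Every $d$-level probe with relaxation time $T$ and error $\varepsilon$ on the inputs $x=\pm\gamma$ satisfies $T\gamma^2\ge L/12$ and*

$$T\gamma^2\ge\frac d{200}\Big(e^{L/(16d)}-1\Big). \tag{18}$$

*Conversely, let $d\ge12$ and let $T\gamma^2$ exceed an absolute constant. Then the least error attainable on these inputs, with at most $d$ levels and relaxation time $T$, satisfies*

$$\ln\frac1\varepsilon=\Theta\Big(d\,\ln\Big(1+\frac{T\gamma^2}d\Big)\Big). \tag{19}$$

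Equation (2) limits the classical exponent to $O(d\gamma)$, however long one waits. Equation (19) shows that a quantum probe gains a constant per level once $T\gamma^2$ is of order $d$. After that, the gain per level grows only logarithmically with $T$.

The lower bounds are proved in Appendix D. Kindler and O'Donnell [10] used the fact that the exactly invariant subspaces of Eq. (17) are the same for all $|x|<1$. Our proof is a quantitative counterpart. A large ratio between consecutive eigenvalues of one steady state marks a nearly invariant subspace. The dynamics for the other input must leave each of these subspaces, and we show that the crossing times add.

To attain Eq. (19), take the trial with $x_0=\gamma$, $B=0$, $M=1$ and $a_1=\Omega/2$, leaving $\lambda\le2^{-8}$ free. It has four levels. Since $R(\pm\gamma)=\pm1/2$, we have $|F|=1$ at $x=\gamma$ and $F=0$ at $x=-\gamma$.

Let transmission be a pass and any other jump a failure. By Eq. (11), this gate errs with probability at most $\lambda$ and has mean duration at most $2\lambda^{-32}\gamma^{-2}$. Use one ladder of length $\ell$ as the test. By Markov's inequality we may take $T_0=16\,\ell\lambda^{-32}\gamma^{-2}$. Appendix C then gives a probe with

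$$8\ell+4\ \text{levels},\qquad T\gamma^2=2688\,\ell\lambda^{-32},\qquad\varepsilon\le6(2\lambda)^\ell\le\lambda^{\ell/2}. \tag{20}$$

Put $C_0=2688\cdot2^{256}$ and suppose that $T\gamma^2\ge C_0$. Choose

$$\ell=\min\big\{\lfloor(d-4)/8\rfloor,\ \lfloor T\gamma^2/C_0\rfloor\big\}\ge1,$$

and fix $\lambda$ from Eq. (20), so that $\lambda\le2^{-8}$. If the first entry is the minimum, then $\ell\ge d/20$ and $\ln(1/\lambda)=\Omega(\ln(1+T\gamma^2/d))$. If the second is, then $\ln(1/\varepsilon)=\Omega(T\gamma^2)$, and $T\gamma^2\ge d\ln(1+T\gamma^2/d)$. Both cases match Eq. (18).

### B. All inputs beyond the margin

A second bound holds regardless of the relaxation time. Every probe with error $\varepsilon$ on all $|x|\ge\gamma$ satisfies

$$d^2-1\ge\frac2{\pi^2}\,G\,\ln\frac{1-\varepsilon}\varepsilon. \tag{21}$$

This combines two known ideas: the response is a rational function of bounded degree, as in Ref. [9], and Newman's integral estimate [11] limits how sharply such a function can switch. Appendix E gives the short derivation.

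If $T=O(L/\gamma^2)$, Eq. (18) bounds $(e^y-1)/y$ at $y=L/(16d)$ by a constant. This forces $d=\Omega(L)$. Together with Result 1 and Eq. (21), we obtain the following.

**Result 3.** *The least relaxation time for error $\varepsilon$ at margin $\gamma$ is $\Theta(L/\gamma^2)$. The least size $d_*$ of a probe that attains this order satisfies*

$$\Omega\big(\sqrt{LG}+L\big)\le d_*\le O\Big(\sqrt{LG}+L\ln\big(2+\min\{L,G\}\big)\Big). \tag{22}$$

*In particular, $d_*=\Theta(\sqrt{LG})$ whenever $L\ln^2(2+L)=O(G)$, which includes every fixed error. At fixed margin, $d_*=\Theta(L)$.*

## V. CONCLUSIONS

We have turned the collisional classifier of Ref. [3] into a single-shot device for arbitrary signed weights on all three Bloch components. Its relaxation time is optimal. Its size is optimal at fixed error and at fixed margin, and it is within a factor $O(\ln(2+\ln(1/\gamma)))$ of optimal for all parameters. Whether this last factor is necessary remains open. For two inputs, Eq. (19) settles the trade-off between size, time and error up to constants.

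These are results on scaling. The constants in the construction are very large, and we do not claim an advantage at present experimental parameters. The probe uses the coupling (4) in place of an exchange coupling, and it needs engineered dissipation with no additional noise. The lower bounds require none of these choices, and they constrain every device described by Eq. (3).

## Appendix A: The transmission probability

We condition on the times and signs of the kicks. Then $\Psi_S(t)=e^{-\kappa t/2}\psi(t)$, where the unit vector $\psi(t)$ evolves from $|0\rangle$ under $H_0$ and the kicks. Below, norms of functions of time are $L^2$ norms. We have

$$u_0(t)=\sqrt\kappa\,e^{-\kappa t/2}\langle0|\psi(t)\rangle,\qquad\|u_0\|\le1.$$

The kicks do not act on the filter. For components $e^{-\mathrm i\omega t}$, Eq. (8) gives

$$c_m=\frac{\sqrt{a_m}}{a_m-\mathrm i\omega}\,u_{m-1},\qquad u_m=\frac{\omega+a_m}{\sqrt2(\omega+\mathrm ia_m)}\,u_{m-1}.$$

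The second factor has modulus at most $1$, and its derivative has modulus at most $1/a_m$. Hence $\|c_m\|^2\le1/a_m$ and $p=\mathbb E\|Fu_0\|^2$, where $F$ acts as a Fourier multiplier.

Put $\Lambda=\sum_m1/a_m\le1/(\lambda\Omega)$. The mean duration is

$$\int_0^\infty\mathbb E\|\Psi(t)\|^2dt\le\frac1\kappa+\Lambda\le\frac2\kappa.$$

**The emitter.** Let $Z=\sum_bZ_b$. The kicks form a unit-rate Poisson process, and $\mathbb E\,e^{-\mathrm i\xi V}=1-(1-\cos\eta)Z^2-\mathrm ixsZ$. Therefore $\mathbb E\psi(t)=e^{Qt}|0\rangle$, with

$$Q=-\mathrm iH_x-(1-\cos\eta)Z^2,\qquad H_x=H_0+xsZ.$$

The operators $e^{Qt}$ are contractions. Define

$$\chi=-\sum_bg_b\,\frac{xZ_b+x_bX_b}{s(x^2+x_b^2)}\,|b,-\rangle .$$

The fraction is the inverse of the block $s(xZ_b+x_bX_b)$ of $H_x$. It follows that

$$H_x(|0\rangle+\chi)=E|0\rangle,\qquad E=\sum_b\frac{g_b^2\,x}{s(x^2+x_b^2)}=\Omega R(x),$$

and

$$\|\chi\|^2=\lambda^{14}\sum_b\frac{x_0x_b}{x^2+x_b^2}\le\frac43\lambda^{14}.$$

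Thus $(Q+\mathrm iE)(|0\rangle+\chi)=(\mathrm iE-1+\cos\eta)\chi$. This vector has norm at most $3\Omega\|\chi\|$, because $|E|\le2\Omega$ and $1-\cos\eta\le\sin^2\eta=\Omega$. Integration gives

$$\big\|e^{(Q+\mathrm iE)t}|0\rangle-|0\rangle\big\|\le(2+3\Omega t)\|\chi\|.$$

Since $\psi(t)$ is a unit vector,

$$\mathbb E\big\|\psi(t)-e^{-\mathrm iEt}|0\rangle\big\|^2=2-2\,\mathrm{Re}\langle0|e^{(Q+\mathrm iE)t}|0\rangle\le2(2+3\Omega t)\|\chi\|.$$

We compare $u_0$ with the normalized pulse $\bar u(t)=\sqrt\kappa\,e^{-\kappa t/2-\mathrm iEt}$, $t\ge0$. Integrating the last bound against $\kappa e^{-\kappa t}$ yields

$$\mathbb E\|u_0-\bar u\|^2\le2\|\chi\|(2+3\Omega/\kappa)\le12\lambda^3. \tag{A1}$$

**The filter.** The spectral density of $\bar u$ is a Lorentzian, bounded by $\kappa/[2\pi(\omega-E)^2]$. Also $|F(\omega)-F(E)|\le\min\{2,\Lambda|\omega-E|\}$. Hence

$$\|F\bar u-F(E)\bar u\|^2\le\frac\kappa{2\pi}\int_{-\infty}^\infty\frac{\min\{4,\Lambda^2y^2\}}{y^2}\,dy=\frac{4\kappa\Lambda}\pi\le2\lambda^3. \tag{A2}$$

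The triangle inequality and $|F|\le1$ now give

$$\big|\sqrt p-|F(E)|\big|\le(\sqrt{12}+\sqrt2)\lambda^{3/2}\le\lambda/2.$$

This proves Eq. (11).

## Appendix B: Duration and size of the test

Let $x\ge\gamma$. By Eq. (13) and the ladder bounds, the test halts with probability at most

$$\sum_k2^{3-n_k}\le2^{-6}\Big(\sum_{k\ge0}2^{-\lfloor2^{k-10}\rfloor}+\sum_{k\le I}2^{-(K+I-k)}\Big)\le\frac{11+1}{64}<\frac14.$$

The filter length in band $k$ obeys

$$M_k\le\sqrt{n_k2^k}+2n_k\le2^{k-5}+2^{k-9}+3\cdot2^{k/2}+18.$$

Hence $34M_k\le2\cdot2^k+O(1)$. By Eq. (14), a gate in this band has mean duration at most

$$2^{34M_k}\,16^{1-2^k}\gamma^{-2}=O\big(4^{-2^k}\gamma^{-2}\big).$$

Ladder $k$ makes at most $2\ell_k\le2K$ runs on average. Summing over $k$ bounds the mean duration of the test by $O(K/\gamma^2)$, uniformly in $x\ge\gamma$.

Let $T_0$ be four times this bound. By Markov's inequality, the test lasts longer than $T_0$ with probability at most $1/4$. It therefore fires by $T_0$ with probability at least $1/2$.

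For the size, note that $B_k\le\sqrt{n_k2^k}+1$ and $n_k\le10\cdot2^k$. A gate in band $k$ thus has $O(\sqrt{n_k2^k})$ levels. There are two cases.

If $2^{k-10}\le K$, then $n_k-3\ge2^{k-10}$ and $\ell_k\le2K\,2^{10-k}$. The gate has $O(2^k)$ levels, so the ladder has $O(K)$. The number of such bands is at most $\min\{I+1,\,11+\log_2K\}$.

If $2^{k-10}>K$, then $n_k\ge K+9$ and $\ell_k=1$. These bands together contribute

$$O\Big(\sum_{k\le I}\sqrt{(K+I-k)2^k}\Big)=O\big(\sqrt{K2^I}\big).$$

Finally, $K=O(L)$ and $2^I\le1+\log_4(1/\gamma)=O(G)$. This gives the size in Eq. (5).

## Appendix C: The steady state

By symmetry it suffices to treat positive $x$. We use only two properties of the tests. The test in sector $-$ fires by time $T_0$ with probability at least $1/2$. The test in sector $+$ ever fires with probability at most some $q\le1/2$.

Write $\mathcal L=\mathcal L_f+(\mathcal R-\mathrm{id})/T_0$, where $\mathcal R$ is the reset channel. Let $e_\pm$ be the two states that $\mathcal R$ prepares. The evolution under $\mathcal L_f$ preserves each sector.

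**Relaxation.** We use Doeblin's minorization argument. With probability $e^{-3}$, there is exactly one reset in $[0,T_0]$, none in $[T_0,2T_0]$, and exactly one in $[2T_0,3T_0]$.

On this event, the first reset prepares a mixture of $e_+$ and $e_-$, and the second occurs at least $T_0$ later. From either state, and for any such pair of times, the second reset prepares $e_+$ with probability at least $1/2$. Hence every state $\varrho$ satisfies

$$e^{3T_0\mathcal L}[\varrho]\ge\frac{e^{-3}}2\,\bar\varrho,\qquad\bar\varrho=\frac1{T_0}\int_0^{T_0}e^{t\mathcal L_f}[e_+]\,dt.$$

The state $\bar\varrho$ does not depend on $\varrho$. Trace distances therefore contract by the factor $1-e^{-3}/2$ in time $3T_0$. Since $(1-e^{-3}/2)^{56}<1/4$, we may take $T=168\,T_0$.

**Error.** Stationarity is equivalent to

$$\varrho^{ss}=\frac1{T_0}\int_0^\infty e^{-t/T_0}\,e^{t\mathcal L_f}\big[\mathcal R[\varrho^{ss}]\big]\,dt. \tag{C1}$$

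Write $\mathcal R[\varrho^{ss}]=\pi_+e_++\pi_-e_-$. By Eq. (C1), $\pi_\pm$ are also the populations of the two sectors in $\varrho^{ss}$.

Let $f_\pm$ be the probability that the test in sector $\pm$ fires before an independent exponential time of mean $T_0$. Then $f_-\ge1/(2e)$ and $f_+\le q$. Applying $\mathcal R$ to Eq. (C1) gives $\pi_-f_-=\pi_+f_+$. The error is therefore $\pi_-\le2eq\le6q$.

## Appendix D: Derivation of the trade-off

Let $\mathcal L_\pm$ be the generators (17) at $x=\pm\gamma$. The channel $e^{t\mathcal L_\pm}$ is an average over records of collision times and signs. The channel associated with a given record is the same for both inputs.

Under the negative input, the likelihood ratio of the record has second moment $e^{\nu t}$, where

$$\nu=\frac{(1+\gamma)^2}{2(1-\gamma)}+\frac{(1-\gamma)^2}{2(1+\gamma)}-1=\frac{4\gamma^2}{1-\gamma^2}\le6\gamma^2.$$

For any state $\varrho$ and any $0\le Y\le1$, the Cauchy–Schwarz inequality gives

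$$\mathrm{Tr}\,Ye^{t\mathcal L_+}[\varrho]\le\Big(e^{\nu t}\,\mathrm{Tr}\,Ye^{t\mathcal L_-}[\varrho]\Big)^{1/2}. \tag{D1}$$

Let $\varrho_-$ be the steady state of $\mathcal L_-$, and let $\varrho_T=e^{T\mathcal L_+}[\varrho_-]$. By assumption,

$$\mathrm{Tr}\,\Pi\varrho_-\le\varepsilon,\qquad\mathrm{Tr}\,\Pi\varrho_T\ge1-\varepsilon-\tfrac14\ge\tfrac{11}{16}.$$

Equation (D1) implies

$$\nu T\ge L-\ln4\ge L/2>1. \tag{D2}$$

Thus $T\gamma^2\ge L/12$. If $L<16d$, this already gives Eq. (18), because $e^y-1\le2y$ on $[0,1]$. We assume $L\ge16d$ from now on.

**Cuts in the spectrum.** Let $\rho_1\ge\dots\ge\rho_d$ be the eigenvalues of $\varrho_-$. Put $\mu_j=\sum_{i\ge j}\rho_i$ and $\mu_{d+1}=0$. For the indices with $\mu_j\ge\sqrt\varepsilon$, define

$$\Delta_j=\min\{\ln(\mu_j/\mu_{j+1}),\,L\}.$$

These numbers sum to at least $L/2$. Call such an index a *cut* if $\Delta_j\ge\bar\Delta:=L/(4d)$, and note that $\bar\Delta\ge4$. The cuts $j_1<\dots<j_m$ satisfy

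$$\sum_k\Delta_{j_k}\ge L/4,\qquad\rho_{j_k}=\mu_{j_k}-\mu_{j_k+1}\ge\mu_{j_k}/2\ge\sqrt\varepsilon/2. \tag{D3}$$

Let $Q_k$ project on the eigenvectors with index above $j_k$. Set $Q_0=1$ and $Q_{m+1}=0$, and define

$$S_k=Q_k-Q_{k+1}\quad(0\le k\le m),\qquad\beta_k=e^{-\Delta_{j_k}/4}\le e^{-1}\quad(1\le k\le m).$$

**Crossing amplitudes.** Divide the time $T$ into $N_T=\lceil\nu T\rceil$ blocks of length $\tau$. Then $\nu\tau\le1$, and $N_T\le2\nu T$ by Eq. (D2).

Let $i<l$, and let $v$ be a unit vector in the range of $S_i$. Then $|v\rangle\langle v|\le\varrho_-/\rho_{j_{i+1}}$. Stationarity of $\varrho_-$ and Eq. (D3) give

$$\mathrm{Tr}\,Q_le^{\tau\mathcal L_-}[|v\rangle\langle v|]\le\frac{\mu_{j_l+1}}{\rho_{j_{i+1}}}\le2\prod_{k=i+1}^l\beta_k^4.$$

Let $U$ be a Stinespring isometry of $e^{\tau\mathcal L_+}$, and extend the projectors by the identity on the environment. Equation (D1) then gives

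$$\|S_lUS_i\|\le(2e)^{1/4}\prod_{k=i+1}^l\beta_k. \tag{D4}$$

**A speed limit.** Consider the observable $W=\sum_{k=1}^mQ_k/\beta_k$. For a unit vector $v$, write $Q_kUv=y+z$, where $y=Q_kUQ_kv$ and $z=Q_kU(1-Q_k)v$. We have $\|y\|\le\|Q_kv\|$ and

$$\|y+z\|^2=\|y\|^2+2\,\mathrm{Re}\langle y+z,z\rangle-\|z\|^2.$$

Therefore

$$\|Q_kUv\|^2-\|Q_kv\|^2\le2\sum_{i<k\le l}\|S_lUv\|\,\|S_lUS_i\|\,\|S_iv\|,$$

where the sum runs over $i$ and $l$.

We divide by $\beta_k$, sum over $k$, and insert Eq. (D4). A pair with $l-i=r$ occurs for $r$ values of $k$. Each occurrence leaves a product of $r-1$ of the factors $\beta$, which is at most $e^{1-r}$. For fixed $r$, the Cauchy–Schwarz inequality gives $\sum_i\|S_{i+r}Uv\|\|S_iv\|\le1$. In one block, the mean of $W$ thus increases by at most

$$2(2e)^{1/4}\sum_{r\ge1}re^{1-r}<8. \tag{D5}$$

By linearity, the same holds for mixed states.

**Every cut is crossed.** Initially, $\mathrm{Tr}\,Q_k\varrho_-=\mu_{j_k+1}\le e^{-4}$. Since $1-Q_k\le\varrho_-/\rho_{j_k}$, we also have

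$$\|\Pi^{1/2}(1-Q_k)\|^2\le\varepsilon/\rho_{j_k}\le2\sqrt\varepsilon\le2e^{-8}.$$

The triangle inequality for the Hilbert–Schmidt norm gives

$$\sqrt{\mathrm{Tr}\,Q_k\varrho_T}\ge\sqrt{\mathrm{Tr}\,\Pi\varrho_T}-\|\Pi^{1/2}(1-Q_k)\|\ge\sqrt{11/16}-\sqrt2\,e^{-4}>0.8.$$

The mean of each $Q_k$ therefore increases by at least $1/2$ during the time $T$. The function $e^{\Delta/4}/\Delta$ is increasing for $\Delta\ge4$. Equations (D3) and (D5) then yield

$$8N_T\ge\frac12\sum_ke^{\Delta_{j_k}/4}\ge\frac12\cdot\frac{e^{\bar\Delta/4}}{\bar\Delta}\cdot\frac L4=\frac d2\,e^{L/(16d)}.$$

Since $N_T\le12\,T\gamma^2$, Eq. (18) follows.

## Appendix E: Derivation of the degree bound

For $|x|\ge\gamma$, the relaxation condition makes $\mathcal L_x$ invertible on the traceless Hermitian matrices. These form a space of dimension $d^2-1$, and $\mathcal L_x$ is affine in $x$. By Cramer's rule, $P(x)=\mathrm{Tr}\,\Pi\varrho_x^{ss}$ is a ratio of polynomials of degree at most $d^2-1$.

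The odds $Y=P/(1-P)$ therefore have at most $2(d^2-1)$ finite zeros and poles in total. The error condition gives

$$\int_\gamma^1\ln\Big|\frac{Y(x)}{Y(-x)}\Big|\frac{dx}x\ge2G\ln\frac{1-\varepsilon}\varepsilon.$$

Each zero or pole $z$ contributes a term $\pm\ln|(x-z)/(x+z)|$ to the logarithm. At fixed $|z|$, the modulus of this term is largest when $z$ is real. Its contribution to the integral is thus at most

$$\int_0^\infty\ln\Big|\frac{x+1}{x-1}\Big|\frac{dx}x=\frac{\pi^2}2.$$

The left-hand side above is at most $\pi^2(d^2-1)$, which proves Eq. (21).
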